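\documentclass[a4paper,12pt,reqno]{amsbook}
\usepackage{amsmath,amssymb,epigraph}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sp}[1]{}
\renewcommand{\sp}[1]{\langle #1\rangle}

\begin{document}

\title{Dense intervals and distributive sublattices in free modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Day proved that finitely generated free lattices are {\it weakly atomic}: every nontrivial interval contains a covering pair. In this work, we show that the free modular lattice $D^r$ is weakly atomic only for $r\le 3$. We construct a nontrivial interval of $D^4$ which contains no covering pair in any $D^r$, $r\ge4$. Its endpoints coincide in every splitting modular lattice, so these lattices do not generate the variety of modular lattices.

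Freese embedded free distributive lattices into free modular lattices. We prove that a distributive lattice embeds into $D^4$ if and only if it is countable. Both results follow from a theorem which maps an arbitrary finitely presented ring to the coordinate ring of a frame in $D^4$, keeping all its homomorphisms to skew fields of characteristic zero.
\end{abstract}

\subjclass{06C05, 06B25, 03D40}
\keywords{Free modular lattices, Weak atomicity, Frames, Splitting lattices}

\maketitle
\tableofcontents

\chapter{\sc\bf Introduction}

\epigraph{It is also shown that every free distributive lattice can be embedded into a free modular lattice.}{R.~Freese, \cite[Abstract]{Fr79}.}

\section{Free modular lattices, covers, weak atomicity}

We write $a+b$ for the sum (join), $ab$ for the intersection (meet) and $\subseteq$ for the order of a lattice. The symbol $D^r$ stands for the free modular lattice on $r$ generators, and $D^4$ is regarded as a sublattice of $D^r$ for $r\ge4$.

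A pair $a\subsetneq b$ is a {\it covering pair} if the interval $[a,b]$ has just two elements. A nontrivial interval without covering pairs is {\it dense}, and a lattice without dense intervals is {\it weakly atomic}. A subdirectly irreducible modular lattice is {\it splitting} if there is a largest variety of modular lattices which does not contain it. Rings are associative with unit, and their homomorphisms preserve the unit.

\section{Outline of the construction}

\subsection{The idea of Freese}
A frame of order $4$ in a modular lattice has a coordinate ring. To impose a relation on this ring, one factors the frame by the image of the relator. This works only for ring elements which survive the passage to an arbitrary quotient. Freese \cite{Fr79}, \cite{Fr80} obtained such elements by gluing two projective geometries along a line: the integers of one geometry become arbitrary scalars of the other. Following Herrmann \cite{H83}, we call them {\it stable}.

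\subsection{Gluing with four generators}
We start from the lattice of invariant subspaces of a $9$-dimensional space. It contains a projective plane and a projective $3$-space which share a pencil of lines of the plane. We show that this pencil can be reattached by an arbitrary permutation, and that four explicit elements of the new lattice generate frames on both sides of the gluing.

\subsection{Choice of the ring}
One finitely presented ring supplies two recursively inseparable families of elements, and these exclude covers. Another supplies an atomless Boolean algebra of idempotents.

\section{Bibliographic notes: covers, word problems, sublattices}

McKenzie \cite{McK72} related covers in free lattices to splittings of the lattice of varieties. Day \cite{Day77} proved that finitely generated free lattices are weakly atomic, or equivalently, that splitting lattices generate all lattices. In the modular case, $D^3$ is finite by Dedekind \cite{De00}, and Freese \cite{Fr73} found infinitely many covers in $D^4$. For a survey of order-theoretic questions on these lattices, see \cite{Fr82}. To our knowledge, the modular analogue of Day's theorem has remained open, and so has the description of the distributive sublattices of $D^4$.

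The closest earlier results are due to Freese and Herrmann. In \cite{Fr79}, Freese found a five-variable identity which holds in all finite modular lattices but not in all modular lattices, and he embedded the free distributive lattices into free modular lattices. The word problem is unsolvable in $D^5$ \cite{Fr80} and in $D^4$ \cite{H83}; see also \cite{H24}. Those proofs interpret groups. We need rings, and all their skew field images at once, so we give the construction in full and do not use these undecidability theorems. Chapter~\ref{ch_frames} is a version of Freese's technique. The idea of reaching four generators by altering the gluing in a submodule lattice is Herrmann's; our lattice is a different one.

Recursive inseparability was used for quotients of groups by Miller \cite{Mil81}. It is also a known source of density in effectively presented lattices, see Andrews and Sorbi \cite{AS19}.

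\section{Outline of this work}

In Ch.~\ref{ch_frames} we study stable elements and quotients of frames. In Ch.~\ref{ch_model} we construct the glued lattice. In Ch.~\ref{ch_proofs} we prove the results stated below. The definitions concerning frames and the five published results that we use are collected in Appendix~\ref{app_facts}. The verification of modularity is in Appendix~\ref{app_mod}.

\section{The theorems on dense intervals and distributive sublattices}

\begin{theorem}\label{th_dense}
There are elements $p\subsetneq q$ of $D^4$ such that the interval $[p,q]$ of $D^r$ is dense for every $r\ge4$. Thus, $D^r$ is weakly atomic if and only if $r\le3$.
\end{theorem}

\begin{corollary}\label{cor_id}
The identity $p=q$ fails in a modular lattice of length $9$. It holds in every variety of modular lattices whose set of non-identities is recursively enumerable. In particular, it holds in every splitting modular lattice and in every finitely generated modular lattice with solvable word problem.
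\end{corollary}

\begin{theorem}\label{th_distr}
The countable atomless Boolean algebra embeds, as a lattice, into $D^4$. Thus, a distributive lattice embeds into $D^4$ if and only if it is countable.
\end{theorem}

All three statements come from the following one, in which $R(\Phi)$ is the coordinate ring of a frame $\Phi$.

\begin{theorem}[On rings in $D^4$]\label{th_ring}
For every finitely presented ring $\Lambda$, there are a $4$-frame $\Phi$ in $D^4$ and a homomorphism $\theta\colon\Lambda\to R(\Phi)$ such that $\ker\theta\subseteq\ker\chi$ for every homomorphism $\chi$ of $\Lambda$ to a skew field of characteristic $0$.
\end{theorem}

\chapter{\sc\bf Diamonds, shifts and stable elements}\label{ch_frames}

All lattices in this chapter are modular. We often use the fact that two comparable complements of the same element coincide.

\section{Diamonds and their reductions}

A {\it diamond} is a triple $\Delta=(a,b,c)$ such that
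\[
 ab=ac=bc=o,\qquad a+b=a+c=b+c=t.
\]
We allow $o=t$, and call $[o,t]$ the {\it interval} of $\Delta$. For $u\in[o,a]$, set
\[
 u_b=(u+c)b,\qquad u_c=(u+b)c,\qquad \bar u=(u+b)(u+c).
\]
The maps $u\mapsto u_b$ and $u\mapsto u_c$ are isomorphisms of $[o,a]$ onto $[o,b]$ and $[o,c]$. By the modular law,
\begin{equation}\label{eq_bar}
 \bar u=u+u_b=u+u_c=u_b+u_c,\qquad \bar ua=u,\quad \bar ub=u_b,\quad \bar uc=u_c.
\end{equation}
Hence, for $o\subseteq u\subseteq v\subseteq a$, the {\it reduction}
\[
 \Delta[u,v]=(v+\bar u,\ v_b+\bar u,\ v_c+\bar u)
\]
is a diamond with interval $[\bar u,\bar v]$.

A complement $r$ of $b$ in $[o,t]$ is {\it stable} if $(r+\bar u)b=u_b$ for all $u\in[o,a]$.

\section{Shifts}

A {\it shift} of $\Delta$ is an automorphism $\tau$ of $[o,t]$ which fixes every element comparable with $b$ and sends $a$ to $c$.

\begin{lemma}\label{lem_shift}
Let $\tau$ be a shift of $\Delta$.

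1) The map $\tau$ fixes every $\bar u$ and restricts to a shift of every $\Delta[u,v]$.

2) The elements $\tau^n(a)$ are stable.
\end{lemma}

\begin{proof}
1) Since $u=(u+b)a$, we have $\tau(u)=(u+b)c=u_c$. Hence $\tau(\bar u)=u_c+u_b=\bar u$, and $\tau$ maps $[\bar u,\bar v]$ onto itself. An element $x$ of this interval equals $\bar u+xv_b$ if $x\subseteq v_b+\bar u$, and equals $(x+b)\bar v$ if $x\supseteq v_b+\bar u$. In both cases it is fixed. Finally, $\tau(v+\bar u)=v_c+\bar u$.

2) Apply $\tau^n$ to the relations $ab=o$, $a+b=t$ and $(a+\bar u)b=u_b$.
\end{proof}

\begin{lemma}\label{lem_three}
Let $(a_1,a_2,a_3,c_2,c_3)$ be a $3$-frame and $d=(c_3+a_2)(c_2+a_3)$. Then
\begin{equation}\label{eq_tau}
 \tau(x)=\bigl((x+c_3)(a_2+a_3)+d\bigr)(a_1+a_2)
\end{equation}
is a shift of the diamond $(a_1,a_2,c_2)$.
\end{lemma}

\begin{proof}
Let $l$ be either $a_1+a_2$ or $a_2+a_3$. By independence, $c_3$ is a complement of $l$ in $[o,a_1+a_2+a_3]$. We have $d+a_2=c_3+a_2$ and $da_2=a_2(c_2+a_3)=o$. Therefore $d+l=c_3+l$ and $dl=d(c_3+a_2)l=da_2=o$, so $d$ is also a complement of $l$. Thus $\tau$ is a product of two perspectivities, and hence an automorphism of $[o,a_1+a_2]$.

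Both perspectivities fix the elements below $a_2$. If $x\supseteq a_2$, then $y=(x+c_3)(a_2+a_3)$ contains $a_2$, so $y+d=y+c_3=x+c_3$ and $\tau(x)=x$. Finally,
$\tau(a_1)=(a_3+d)(a_1+a_2)=(c_2+a_3)(a_1+a_2)=c_2$.
\end{proof}

For the standard frame of a basis $f_1,f_2,f_3$, formula (\ref{eq_tau}) gives
\begin{equation}\label{eq_taun}
 \tau^n(a_1)=\sp{f_1-nf_2}.
\end{equation}

\section{Passing from one diamond to another}

\begin{lemma}\label{lem_transfer}
Let $\Delta'=(a',b',c')$ and $\Delta=(a,b,c)$ be diamonds whose bottoms satisfy $o'\subseteq o$. Set
\[
 v=aa'(bb'+c')(cc'+b'),\qquad u=vo.
\]
Then $x\mapsto x+o$ is an isomorphism of the interval of $\Delta'[u,v]$ onto the interval of $\Delta[o,v+o]$, and it maps the first diamond to the second.
\end{lemma}

\begin{proof}
Bars refer to $\Delta'$. We have $o'\subseteq u\subseteq v\subseteq aa'$ and
\[
 v_{b'}\subseteq(bb'+c')b'=bb'+o'\subseteq b.
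\]
Similarly, $v_{c'}\subseteq c$.

We claim that $\bar vo=\bar u$. By (\ref{eq_bar}), $u_{b'}\subseteq u+u_{c'}\subseteq c$. Also $u_{b'}\subseteq b$, so $u_{b'}\subseteq o$ and $\bar u\subseteq\bar vo$. Conversely, write $v_{b'}o=w_{b'}$, where $w\in[o',v]$. Then $w\subseteq w_{b'}+w_{c'}\subseteq c$ and $w\subseteq a$, whence $w\subseteq u$. Now
\[
 \bar vo\subseteq a(v+v_{b'})=v+v_{b'}o,
\]
and so $\bar vo\subseteq vo+v_{b'}o\subseteq\bar u$.

Thus $x\mapsto x+o$ maps $[\bar u,\bar v]$ isomorphically onto $[o,\bar v+o]$ and sends $\Delta'[u,v]$ to $(v+o,\,v_{b'}+o,\,v_{c'}+o)$. By (\ref{eq_bar}),
\[
 (v+o)_b=(v+c)b=(v_{b'}+c)b=v_{b'}+o.
\]
In the same way, $(v+o)_c=v_{c'}+o$.
\end{proof}

\section{Quotients of the coordinate ring}

Let $\Phi$ be a $4$-frame and $u\in[o,a_1]$. Set $u_1=u$, $u_j=(u+c_j)a_j$ for $j>1$, and $U=\sum u_j$. Define
\[
 \Phi|u=(xU)_{x\in\Phi},\qquad \Phi/u=(x+U)_{x\in\Phi}.
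\]
Independence of the $a_j$ gives $(a_1+a_j)U=u+u_j$. So, for the diamond $\Delta=(a_1,a_j,c_j)$, the corresponding triple of $\Phi|u$ is $\Delta[o,u]$, and that of $\Phi/u$ is the isomorphic image of $\Delta[u,a_1]$ under $x\mapsto x+U$. The $u_j$ are independent over $o$, and the $a_j+U$ are independent over $U$. Hence $\Phi|u$ and $\Phi/u$ are frames.

For $r\in R(\Phi)$, set $\im r=(r+a_1)a_2$. Stability in $R(\Phi)$ refers to the diamond $(a_1,a_2,c_2)$.

\begin{proposition}\label{prop_quot}
There is a subring $R_u$ of $R(\Phi)$, containing all stable elements, on which $r\mapsto r+U$ is a homomorphism to $R(\Phi/u)$. Its kernel is $\{r\in R(\Phi)\mid\im r\subseteq u_2\}$.
\end{proposition}

\begin{proof}
The ring operations are lattice polynomials, and hence are monotone. Therefore the pairs $(r,r^*)\in R(\Phi)\times R(\Phi/u)$ with $r\subseteq r^*$ form a subring. For such a pair,
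\[
 r^*=r^*(r+U+a_2)=r+U+r^*a_2=r+U.
\]
So this subring is the graph of a homomorphism defined on a subring $R_u$.

If $r$ is stable, then $(r+U)a_2=(r+\bar u)a_2=u_2$. Hence $r+U\in R(\Phi/u)$, that is, $r\in R_u$. Finally, $r$ is in the kernel if and only if $r\subseteq a_1+U$. Since $r+a_1=a_1+\im r$, this means that $\im r\subseteq u_2$.
\end{proof}

\section{Idempotents}

\begin{proposition}\label{prop_idem}
Let $\mathcal B$ be a Boolean algebra of commuting idempotents of $R(\Phi)$, with the usual operations. Then $\im$ is a lattice embedding of $\mathcal B$ into $[o,a_2]$.
\end{proposition}

\begin{proof}
Take $u_2=\im r+\im s$ in Proposition~\ref{prop_quot}. Formula (\ref{eq_prod}) shows that $r\odot s\subseteq(a_1+a_3+s)(a_1+a_2)=a_1+s$. These two observations give
\begin{equation}\label{eq_im}
 \im(r\oplus s)\subseteq\im r+\im s,\qquad \im(r\odot s)\subseteq\im s.
\end{equation}
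So $\im$ preserves order and joins on $\mathcal B$.

Let $\alpha,\gamma$ be the isomorphisms in (\ref{eq_prod}). If $r\odot s$ is the zero $a_1$ of the ring, then $a_1\subseteq\alpha(r)+\gamma(s)$. Since $\alpha(r)(a_2+a_3)=\alpha(r)a_3=o$, we obtain
\begin{equation}\label{eq_ker}
 \alpha(\im r)=(\alpha(r)+a_1)a_3\subseteq(\alpha(r)+\gamma(s))a_3=\gamma(s)a_3=\gamma(sa_1).
\end{equation}
For $e\in\mathcal B$, let $e'$ be its complement, and let $v$ be the intersection $ee'a_1$. The element $v$ is the zero of $R(\Phi|v)$. By monotonicity, $v\subseteq e\oplus e'=c_2$, so $v=o$. Applying (\ref{eq_ker}) to $e\odot e'$ and to $e'\odot e$, we get $(\im e)(\im e')=o$. Therefore, for $e,f\in\mathcal B$,
\[
 (\im e)(\im f)=\bigl(\im(e\odot f)+\im(e\odot f')\bigr)(\im f)=\im(e\odot f).
\]
Thus $\im$ is a lattice homomorphism on $\mathcal B$. It is injective because $\im e=o$ implies $e\subseteq a_1$, and so $e=a_1$.
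\end{proof}

\chapter{\sc\bf The lattice $L_\pi$ and its two frames}\label{ch_model}

\section{The lattice of invariant subspaces}

Let $K$ be a skew field of characteristic $0$. Let $M$ be the $9$-dimensional left $K$-space generated by $x_j,y_j,z_j$ $(j=1,2,3)$ and $w$, with the single relation $y_1+y_2+y_3=0$. Set $N=\sp{z_1,z_2,z_3,w}$. For each integer triple $\lambda$ with $\lambda_1+\lambda_2+\lambda_3=0$, define a linear map $\varphi_\lambda\colon M\to M$ by
\[
 \varphi_\lambda x_j=\lambda_jz_j,\qquad \varphi_\lambda y_j=\lambda_jw,\qquad \varphi_\lambda N=0.
\]
Let $L$ be the lattice of subspaces invariant under all $\varphi_\lambda$. Set
\[
 g=x_1+x_2+x_3,\quad B=\sp{z_1-z_2,\,z_2-z_3},\quad Z=\sp{z_1,z_2,z_3},\quad T=\sp g+N.
\]
Since $\varphi_\lambda T\subseteq B$, the interval $[B,T]$ of $L$ is the projective plane of $T/B$. We regard $N$ as its line at infinity. The {\it affine points}, and the lines other than $N$ through the point $Z$, are
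\[
 C(\alpha,\beta)=B+\sp{g+\alpha w+\beta z_1},\qquad \ell(\gamma)=Z+\sp{g+\gamma w},
\]
where $\alpha,\beta,\gamma\in K$. All elements of $L$ other than the affine points are called {\it ordinary}.

\section{Reattaching a pencil}

Let $\pi$ be a permutation of $K$. The set $L_\pi$ has the same elements as $L$. Its order $\le$ is inclusion, with one exception:
\begin{equation}\label{eq_twist}
 \text{if } X\cap T=\ell(\gamma),\text{ then }\quad C(\alpha,\beta)\le X\iff\pi(\alpha)=\gamma.
\end{equation}
Let $\Pi$ be the set $[B,T]$ with this order. The map $\iota\colon[B,T]\to\Pi$ which sends $\ell(\gamma)$ to $\ell(\pi(\gamma))$ and fixes all other elements is an order isomorphism. So $\Pi$ is again a projective plane.

\begin{proposition}\label{prop_mod}
The set $L_\pi$ is a modular lattice of length $9$, and $\Pi$ is an interval of it. If $X,Y$ are ordinary, their join $X\vee Y$ is $X+Y$. If $X\cap Y$ is also ordinary, their meet $X\wedge Y$ is $X\cap Y$.
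\end{proposition}

For the proof, see Appendix~\ref{app_mod}.

\section{Four elements generate two frames}

For $\varepsilon\in\{-1,0,1\}$, the subspace $E_j(\varepsilon)=\sp{x_j+\varepsilon y_j,\ z_j+\varepsilon w}$ is invariant. Consider the quadruple
\begin{align*}
 e_1&=E_2(1)+E_3(-1), & e_2&=E_3(1)+E_1(-1),\\
 e_3&=E_1(1)+E_2(-1), & e_4&=\sp{y_1,y_2,w}.
\end{align*}
It induces quadruples of dimensions $(5;2,2,2,2)$ on $M/N$ and $(4;2,2,2,1)$ on $N$. These are dimensions of preprojective quadruples in the classification of Gelfand and Ponomarev \cite{GP70}.

From now on, $\pi$ interchanges $0$ and $1$. The {\it lower frame} $(a'_1,a'_2,a'_3,c'_2,c'_3)$ is the image under $\iota$ of the standard frame of $T/B$ for the basis $g,\,-w,\,-(z_1+w)$. Thus
\begin{gather*}
 a'_1=C(0,0),\qquad a'_2=B+\sp w,\qquad a'_3=B+\sp{z_1+w},\\
 c'_2=C(1,0),\qquad c'_3=C(1,1).
\end{gather*}
All subspaces between $Z$ and $V=\sp{x_1,x_2,x_3}+N$ are invariant and ordinary. So $[Z,V]$ is an interval of $L_\pi$, and it is the subspace lattice of $V/Z$. The {\it upper frame} $(a_1,\dots,c_4)$ is the standard frame of $V/Z$ for the basis $g+w,\,w,\,2x_1,\,2x_2$. In particular,
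\[
 a_1=\ell(1),\qquad a_2=N,\qquad c_2=\ell(0).
\]
Its coordinate ring is $K$, and $\ell(\gamma)$ is the scalar $1-\gamma$.

\begin{proposition}\label{prop_gen}
1) The elements of both frames are lattice polynomials in $e_1,e_2,e_3,e_4\in L_\pi$. These polynomials do not depend on $K$ or $\pi$.

2) We have $a'_1\vee Z=a_1$, $a'_2\vee Z=a_2$ and $c'_2\vee Z=c_2$. If $\tau$ is the shift (\ref{eq_tau}) of the lower frame, then $\tau^n(a'_1)\vee Z$ is the scalar $1-\pi(n)$ of the upper frame.
\end{proposition}

\begin{proof}
1) Whenever we write $+$ or $\cap$ below, the arguments and the result are ordinary, so Proposition~\ref{prop_mod} applies.

\underline{Step 1}. Let $\{i,j,k\}=\{1,2,3\}$. Then $(e_4+e_i)\cap e_k$ is the summand $E_j(\pm1)$ of $e_k$. This gives all six elements $E_j(\pm1)$. Hence we obtain
\[
 F_j=E_j(1)+E_j(-1)=\sp{x_j,y_j,z_j,w},\qquad F_1\cap F_2=\sp w,
\]
and $W(\varepsilon)=\sum_jE_j(\varepsilon_j)$ for $\varepsilon\in\{\pm1\}^3$.

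\underline{Step 2}. Let $\varepsilon^{(j)}$ have $-1$ in position $j$ and $1$ elsewhere. The only relation among the $y_j$ is $\sum y_j=0$, so
\[
 P_j:=W(\varepsilon^{(j)})\cap W(-\varepsilon^{(j)})
 =\sp{g-2x_j}+\Bigl\{\sum_i\beta_iz_i \Bigm| \sum_i\varepsilon^{(j)}_i\beta_i=0\Bigr\}.
\]
For $i\ne j$ we have $P_i\cap P_j=\sp{z_i+z_j}$, and these three subspaces span $Z$. We also obtain
\begin{gather*}
 N=Z+\sp w,\qquad B=Z\cap W(1,1,1),\\
 W_0:=P_1+P_2+P_3=\sp{x_1,x_2,x_3}+Z,\qquad E_j(0)=W_0\cap F_j.
\end{gather*}

\underline{Step 3: the lower frame}. The subspaces $W(1,1,1)$ and $W(-1,-1,-1)$ intersect in $C(0,0)$. Their traces on $T$ are the lines $B+\sp{g,z_1\pm w}$, which are not affected by (\ref{eq_twist}). So their meet in $L_\pi$ is an affine point, namely $a'_1=C(0,0)$. Further,
\[
 T=a'_1\vee N,\qquad a'_2=B+\sp w,\qquad a'_3=N\cap W(1,1,1).
\]
Since $W_0\cap T=\ell(0)=\iota(\ell(1))$, we get
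\[
 c'_j=(a'_1\vee a'_j)\wedge(W_0\cap T),\qquad j=2,3.
\]

\underline{Step 4: the upper frame}. We have $a_1=\iota(\ell(0))=a'_1\vee Z$, $a_2=N$ and $c_2=W_0\cap T$. For $j=1,2$,
\[
 a_{j+2}=Z+E_j(0),\qquad c_{j+2}=(a_1+a_{j+2})\cap(P_j+N).
\]

2) Clearly, $a'_2\vee Z=N$. By (\ref{eq_taun}), $\tau^n(a'_1)=C(n,0)$, and
\[
 C(n,0)\vee Z=\iota(\ell(n))=\ell(\pi(n)).
\]
The cases $n=0,1$ give the other two relations.
\end{proof}

\chapter{\sc\bf Rings, intervals and sublattices in $D^4$}\label{ch_proofs}

\section{A proof of the theorem on rings}

Let $\Lambda=\mathbb Z\langle X_1,\dots,X_k\rangle/(f_1,\dots,f_m)$. If $\Lambda$ has no homomorphism to a skew field of characteristic $0$, take a one-element frame. Otherwise, choose a set of such homomorphisms $\chi_i\colon\Lambda\to K_i$ for which $\bigcap\ker\chi_i$ is the intersection of the kernels of all of them.

\underline{Step 1: the models}. Replace $K_i$ by the skew field of Laurent series over it in a central variable $s$. Choose a permutation $\sigma_i$ of $K_i$ such that
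\begin{gather*}
 \sigma_i(0)=0,\qquad\sigma_i(1)=1,\qquad\sigma_i(2)=s,\\
 \sigma_i(j+2)=\chi_i(X_j)+s^{j+1},\qquad 1\le j\le k.
\end{gather*}
This is possible because the prescribed values are distinct. Set $\pi_i(\alpha)=1-\sigma_i(\alpha)$. Let $h_i\colon D^4\to L_{\pi_i}$ send the generators to $e_1,\dots,e_4$, and let $h=(h_i)$ be the resulting homomorphism to $\prod L_{\pi_i}$. By Proposition~\ref{prop_gen}, the image of $h$ contains the tuple of lower frames and the tuple of upper frames.

\underline{Step 2: stable elements}. By Fact~\ref{f_huhn}, the tuple of lower frames lifts to a $3$-frame $\Phi'$ in $D^4$, with bottom $o'$. The principal filter of $o'$ maps onto the principal filter of $h(o')$ in $h(D^4)$. So, again by Fact~\ref{f_huhn}, the tuple of upper frames lifts to a $4$-frame $\Phi''$ with bottom $o\supseteq o'$.

Apply Lemma~\ref{lem_transfer} to the diamonds $(a'_1,a'_2,c'_2)$ of $\Phi'$ and $(a_1,a_2,c_2)$ of $\Phi''$, and let $v$ be the element defined there. Set $\Psi=\Phi''|(v+o)$. By Lemmas~\ref{lem_three} and \ref{lem_shift}(1), the shift $\tau$ of $\Phi'$ restricts to the reduced diamond. Lemma~\ref{lem_transfer} carries it to a shift of the corresponding diamond of $\Psi$. By Lemma~\ref{lem_shift}(2), the elements
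\[
 r_n=\tau^n(v)+o
\]
of $R(\Psi)$ are stable.

Each $h_i$ maps the first diamond componentwise below the second, by Proposition~\ref{prop_gen}(2). Hence $h_i(v)=h_i(a'_1)$ and $h_i(v+o)=h_i(a_1)$. So $h_i(\Psi)$ is the upper frame, and $h_i$ induces a ring homomorphism $R(\Psi)\to K_i$. Since $\tau$ is a lattice polynomial, $h_i(r_n)=\sigma_i(n)$. Set
\[
 \xi_j=r_{j+2}\ominus r_2^{\,j+1},
\]
where the power is taken in $R(\Psi)$. Then $h_i(\xi_j)=\chi_i(X_j)$.

\underline{Step 3: the relations}. For the frame $\Psi$, choose $u$ so that
\[
 u_2=\sum_{l=1}^m\im f_l(\xi_1,\dots,\xi_k),
\]
and set $\Phi=\Psi/u$. By Proposition~\ref{prop_quot}, the $\xi_j$ lie in $R_u$, and the elements $f_l(\xi)$ lie in the kernel of $R_u\to R(\Phi)$. Hence $X_j\mapsto\xi_j+U$ defines a homomorphism $\theta\colon\Lambda\to R(\Phi)$.

Each $h_i$ sends every $f_l(\xi)$ to zero. It therefore sends $u_2$, and so also $U$, to the bottom $Z$ of the upper frame. Thus $h_i(\Phi)$ is the upper frame, and
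\begin{equation}\label{eq_factor}
 h_i\theta=\chi_i.
\end{equation}
This gives $\ker\theta\subseteq\bigcap\ker\chi_i$. Theorem~\ref{th_ring} is proved. \qed

\section{The dense interval}

Fix disjoint recursively enumerable sets $I_0,I_1\subseteq\mathbb N$ which are {\it recursively inseparable}: no recursive set contains one of them and is disjoint from the other.

\begin{proposition}\label{prop_insep}
There is a finitely presented ring $\Lambda$, having a homomorphism to a skew field of characteristic $0$, and a computable sequence $\delta_n$ of polynomials in its generators, such that $\delta_n=0$ for $n\in I_0$ and $\delta_n=1$ for $n\in I_1$.
\end{proposition}

\begin{proof}
Consider the group with generators $z,w_0,w_1,\dots$ and relations $w_n=1$ for $n\in I_0$, and $w_n=z$ for $n\in I_1$. In this group $z\ne1$. By Fact~\ref{f_higman}, it embeds into a finitely presented group $G=F/H$, where $F$ is free of finite rank, so that $z$ and $w_n$ are represented by computable elements of $F$. We keep the same letters for these elements.

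We use Mihailova's fibre product \cite{Mih58}. Adjoin to the group ring $\mathbb Z[F\times F]$ two generators $\eta,\kappa$, and write $\eta^f=(f,1)\eta(f,1)^{-1}$. Let $\Lambda$ be defined by the following relations:
\begin{enumerate}
 \item $\eta$ commutes with $(f,f)$ for each free generator $f$ of $F$;
 \item $\eta$ commutes with $(\rho,1)$ for each defining relator $\rho$ of $G$;
 \item $\kappa(\eta^z-\eta)=1$.
\end{enumerate}
By (1) and (2), $\eta$ commutes with all $(f\rho f^{-1},1)$, and hence with $H\times1$. So $\eta^f$ depends only on the image of $f$ in $G$. Thus $\delta_n=\kappa(\eta^{w_n}-\eta)$ has the required values.

Let $F\times F$ act on the rational function field $\mathbb Q(t_x\mid x\in G)$ by $(f,f')t_x=t_{fxf'^{-1}}$. The group $F\times F$ is orderable, so by Fact~\ref{f_neumann} the skew group ring embeds into a skew field. The assignment $\eta\mapsto t_1$, $\kappa\mapsto(t_z-t_1)^{-1}$ satisfies (1)--(3).
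\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_dense}]
Apply Theorem~\ref{th_ring} to this ring. For the resulting frame, set
\[
 p=o,\qquad q=a_2,\qquad d_n=\im\theta(\delta_n).
\]
Since $\theta(1)\ne0$, the frame is nontrivial and $p\ne q$. Fix lattice polynomials for the elements of the frame and for the images of the generators of $\Lambda$. Then a lattice polynomial for $d_n$ is computable from $n$, and
\begin{equation}\label{eq_dn}
 d_n=p\quad(n\in I_0),\qquad d_n=q\quad(n\in I_1).
\end{equation}

Suppose $a\subsetneq b$ is a covering pair of $D^r$ lying in $[p,q]$. For every $n$, exactly one of the equalities
\[
 a+bd_n=a,\qquad a+bd_n=b
\]
holds. The identities of modular lattices are recursively enumerable, so we can find out which one. By (\ref{eq_dn}), the first holds on $I_0$ and the second on $I_1$. This gives a recursive separation, a contradiction. For $r\le3$, the lattice $D^r$ is finite.
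\end{proof}

\section{The identity $p=q$}

\begin{proof}[Proof of Corollary~\ref{cor_id}]
By (\ref{eq_factor}) and the line before it, $p$ and $q$ take the distinct values $Z$ and $N$ in $L_{\pi_i}$.

Let $\mathcal V$ be a variety of modular lattices whose non-identities are recursively enumerable, and suppose that $p=q$ fails in $\mathcal V$. For each $n$, at least one of $d_n=p$ and $d_n=q$ fails. Enumerate the non-identities until one of these two appears. By (\ref{eq_dn}), it is the second for $n\in I_0$ and the first for $n\in I_1$. This is again a recursive separation.

If $S$ is finitely generated and has solvable word problem, its non-identities are enumerated by trying all substitutions. Now let $S$ be splitting, and let $\mathcal W$ be the largest variety of modular lattices not containing $S$. Choose an identity $\epsilon$ which holds in $\mathcal W$ and fails in $S$. An identity fails in $S$ if and only if, together with the modular law, it implies $\epsilon$. This condition is recursively enumerable.
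\end{proof}

\section{Distributive sublattices}

\begin{proof}[Proof of Theorem~\ref{th_distr}]
Let $\Gamma$ be the group of Fact~\ref{f_abels}. Its matrices $\zeta(c)=1+cE_{14}$, $c\in\mathbb Z[1/2]$, form a central subgroup $\Gamma_0$. The quotient $\Gamma/\Gamma_0$ has a normal series with factors
\[
 \mathbb Z^2,\qquad\mathbb Z[1/2]^3,\qquad\mathbb Z[1/2]^2,
\]
corresponding to the diagonal and the next two superdiagonals. Conjugation multiplies the coordinates of these factors by positive numbers. So $\Gamma/\Gamma_0$ is orderable, lexicographically.

Write $\zeta(c)$ and $\zeta'(c)$ for these central elements in the two factors of $\Gamma\times\Gamma$. The ring
\[
 \Lambda=\mathbb Z[1/2][\Gamma\times\Gamma]\,\big/\,(\zeta(1)-1,\ \zeta'(1)-1)
\]
is finitely presented. For $m\in\mathbb Z$, impose on $\mathbb C[\Gamma\times\Gamma]$ the relations
\[
 \zeta(c)\zeta'(c')=\exp\bigl(2\pi\sqrt{-1}\,(mc+c')\bigr).
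\]
The result is a twisted group algebra of the orderable group $(\Gamma/\Gamma_0)^2$. By Fact~\ref{f_neumann}, it embeds into a skew field, and we obtain a homomorphism $\chi_m$ of $\Lambda$ to that skew field.

For $n\ge0$ and $k\in\mathbb Z$, the central element $y=\zeta(2^{-n})\zeta'(-k2^{-n})$ of $\Lambda$ satisfies $y^{2^n}=1$. Hence
\[
 e_{n,k}=2^{-n}\sum_{j=0}^{2^n-1}y^j
\]
is a central idempotent. We have $\chi_m(e_{n,k})=1$ if $m\equiv k\pmod{2^n}$, and $\chi_m(e_{n,k})=0$ otherwise.

Let $\mathcal B$ be the Boolean algebra generated by the $e_{n,k}$. The map $e\mapsto\{m\mid\chi_m(e)=1\}$ is a homomorphism of $\mathcal B$ onto the algebra $\mathcal A$ of subsets of $\mathbb Z$ generated by the residue classes modulo powers of $2$. For $\theta$ as in Theorem~\ref{th_ring}, this map factors through $\theta(\mathcal B)$. The algebra $\mathcal A$ is countable and atomless, and therefore free. Lifting its free generators embeds $\mathcal A$ into $\theta(\mathcal B)$. By Proposition~\ref{prop_idem}, $\theta(\mathcal B)$ embeds into $D^4$.

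Every countable distributive lattice embeds into a countable Boolean algebra, and hence into $\mathcal A$. Conversely, $D^4$ is countable.
\end{proof}

\appendix

\chapter{\sc\bf Frames, rings and groups}\label{app_facts}

\section{Frames and coordinate rings}

An {\it $n$-frame} with {\it bottom} $o$ in a modular lattice is a tuple $(a_1,\dots,a_n,c_2,\dots,c_n)$ such that $a_j\sum_{i\ne j}a_i=o$ for all $j$, and each $(a_1,a_j,c_j)$, $j>1$, is a diamond. The {\it standard frame} of a basis $f_1,\dots,f_n$ of a left $K$-space consists of $a_j=\sp{f_j}$ and $c_j=\sp{f_1-f_j}$.

\begin{fact}[Huhn \cite{Hu72}; see \cite{Fr79}, \cite{H24}]\label{f_huhn}
Under a surjective homomorphism of modular lattices, every $n$-frame is the image of an $n$-frame.
\end{fact}

For a $4$-frame $\Phi$, let $R(\Phi)$ be the set of complements of $a_2$ in $[o,a_1+a_2]$. Set
\[
 \gamma(x)=(x+c_3)(a_2+a_3),\qquad\alpha(x)=(x+\gamma(c_2))(a_1+a_3).
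\]
These are perspectivities of $[o,a_1+a_2]$ onto $[o,a_2+a_3]$ and $[o,a_1+a_3]$. They satisfy $\gamma(a_1)=a_3$, $\alpha(a_1)=a_1$ and $\alpha(a_2)=a_3$.

\begin{fact}[von Neumann \cite{vN60}; see \cite{Fr79}, \cite{H24}]\label{f_vn}
In any modular lattice, $R(\Phi)$ is an associative ring with zero $a_1$ and unit $c_2$. Its sum $\oplus$, difference $\ominus$ and product $\odot$ are given by fixed lattice polynomials in the arguments and the elements of $\Phi$. In particular,
\begin{equation}\label{eq_prod}
 r\odot s=(\alpha(r)+\gamma(s))(a_1+a_2).
\end{equation}
For a standard frame, $\lambda\mapsto\sp{f_1-\lambda f_2}$ is an isomorphism $K\to R(\Phi)$.
\end{fact}

\section{Three facts on groups}

\begin{fact}[Malcev--Neumann, see \cite{Neu49}]\label{f_neumann}
If a group has a total order invariant under left and right multiplication, then every crossed product of it over a field embeds into a skew field. This includes skew group rings and twisted group algebras.
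\end{fact}

\begin{fact}[Higman \cite{Hig61}; see {\cite[Ch.~IV]{LS77}}]\label{f_higman}
A group with countably many generators and a recursively enumerable set of defining relations embeds into a finitely presented group. Words for the images of the generators can be computed from their indices.
\end{fact}

\begin{fact}[Abels \cite{Ab79}]\label{f_abels}
The group of upper triangular $4\times4$ matrices over $\mathbb Z[1/2]$ with diagonal $(1,2^i,2^j,1)$, $i,j\in\mathbb Z$, is finitely presented.
\end{fact}

\chapter{\sc\bf A proof of the modularity of $L_\pi$}\label{app_mod}

\section{Two properties of the affine points}

\begin{lemma}\label{lem_aff}
1) Every invariant subspace properly contained in an affine point lies in $B$. So the affine points are join-irreducible in $L$.

2) If $X\supsetneq B$ is ordinary, then $X\cap T$ is ordinary and differs from $B$.
\end{lemma}

\begin{proof}
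1) A subspace of an affine point $C$ which is not contained in $B$ contains a vector $g+n$, where $n\in N$. If it is invariant, it contains all $\varphi_\lambda g$. These span $B$, so the subspace is $C$.

2) It suffices to show that $X\cap N\ne B$. Suppose $X\cap N=B$, and let $\sum\alpha_jx_j+\sum\beta_jy_j+n\in X$, where $n\in N$. Its images under the $\varphi_\lambda$ lie in $B$, so
\[
 \sum\lambda_j\alpha_j=\sum\lambda_j\beta_j=0\quad\text{for all }\lambda.
\]
Hence the $\alpha_j$ are equal, the $\beta_j$ are equal, and the vector lies in $T$. Thus $X$ is $B$ or an affine point, a contradiction.
\end{proof}

\section{A proof of Proposition \ref{prop_mod}}

For ordinary $X$ and an affine point $C$, the definition of the order says that
\begin{equation}\label{eq_order}
\begin{split}
 X\le C&\iff X\subseteq B,\\
 C\le X&\iff B\subseteq X\ \text{ and }\ C\le X\cap T\text{ in }\Pi.
\end{split}
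\end{equation}
Distinct affine points are incomparable. It follows from (\ref{eq_order}) and Lemma~\ref{lem_aff}(2) that $\le$ is a partial order with $\Pi$ as an interval. Dimension is strictly monotone on $L_\pi$. We show that any two incomparable elements have a join and a meet, and that
\begin{equation}\label{eq_val}
 \dim(X\vee Y)+\dim(X\wedge Y)=\dim X+\dim Y.
\end{equation}
This implies modularity.

\underline{Case 1: $X$ and $Y$ are ordinary}. By Lemma~\ref{lem_aff}(1), $X+Y$ is ordinary. By (\ref{eq_order}), it is the join.

Two ordinary elements of the plane have the same meet in $[B,T]$ and in $\Pi$, except when they are lines meeting in an affine point. In that case both meets are affine points.

Suppose $X\cap Y$ is ordinary. If an affine point $C$ is a lower bound of $X$ and $Y$, then $B\subseteq X\cap Y$. By Lemma~\ref{lem_aff}(2), the traces of $X$, $Y$ and $X\cap Y$ on $T$ are ordinary. So the meet of $X\cap T$ and $Y\cap T$ in $\Pi$ is $X\cap Y\cap T$, and $C\le X\cap Y$. Thus $X\cap Y$ is the meet.

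Suppose $X\cap Y$ is an affine point. Then $X\cap T$ and $Y\cap T$ are lines, and they meet in $\Pi$ in an affine point $C'$. This is the only affine lower bound. By Lemma~\ref{lem_aff}(1), every ordinary lower bound lies in $B$. So $C'$ is the meet. In both situations (\ref{eq_val}) holds.

\underline{Case 2: $X$ and $Y$ are affine points}. The meet is $B$. Every upper bound is ordinary and, by (\ref{eq_order}), contains the line through $X$ and $Y$ in $\Pi$. So this line is the join, and (\ref{eq_val}) holds.

\underline{Case 3: $X$ is an affine point and $Y$ is ordinary}. The meet is $B\cap Y$, so we need a join of dimension $\dim Y'+1$, where $Y'=Y+B$. The element $Y'$ is ordinary, and $Y'\ne B$ because $Y\not\le X$. By Lemma~\ref{lem_aff}(2), $S=Y'\cap T$ is ordinary and differs from $B$.

We claim that $X\not\le S$. Otherwise $S$ is $T$ or a line other than $N$, and so it contains, as a subspace, an affine point $C$. Then $C=B+(C\cap Y)$, and Lemma~\ref{lem_aff}(1) gives $C\subseteq Y$. Hence $Y=Y'$ and $X\le Y$, a contradiction.

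Let $S'$ be the join of $X$ and $S$ in $\Pi$. It is ordinary, and $\dim S'=\dim S+1$. Since $Y'\cap S'=S$, the subspace $Y'+S'$ has dimension $\dim Y'+1$. It is an upper bound of $X$ and $Y$. Any upper bound is ordinary and contains $Y'$, and its trace on $T$ lies above $X$ and $S$ in $\Pi$. So it contains $S'$, and $Y'+S'$ is the join.

Finally, every complete flag of $M$ through $N$ consists of invariant subspaces. Choosing one through $Z$, which contains no affine point, we see that the length is $9$. \qed

\chapter*{Conjectures}

The following two statements are not proved in this work.

\medskip
1. {\bf Conjecture.} {\it Free Arguesian lattices of sufficiently large finite rank are not weakly atomic.}

\medskip
2. {\bf Conjecture.} {\it There is a nontrivial interval of $D^4$ such that every countable distributive lattice embeds into each of its nontrivial subintervals.}

This would combine Theorems~\ref{th_dense} and \ref{th_distr}.

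\end{document}
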